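\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage[authoryear,round]{natbib}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{example}{Example}

\begin{document}
\title{Equilibrium Networks with Two Local Public Goods:\\ A Short Proof and a Correction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Allmis and Merlino characterize the equilibria of a game in which users produce two kinds of content and pay to follow one another. Their characterization cannot be proved at full strength, because two of its four assertions are false: each fails in a strict equilibrium with five players. I give a short proof of the other two, including existence, in full generality. I also prove the two false assertions under explicit additional hypotheses. The main tool is that the value of a bundle of content is concave in the type of the player who receives it.
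\end{abstract}

Who produces content when users can choose between making it and following someone else? \citet{AM} study this question with two kinds of content and heterogeneous tastes. Their central result, Proposition~1, describes all equilibrium networks, and their analysis of welfare and polarization builds on it.

The proposition says that an equilibrium exists and sorts equilibria by whether the contributors, the users who have followers, follow each other. If they do not, the network is bipartite, and with three or more contributors nobody has two links. If they do, there are exactly two contributors and everybody else follows at least one of them. The original argument takes five lemmas and many nested cases.

This paper replaces those cases with one formula for the value of what a player receives. The formula is concave in her type, so the players who wish to follow a given source form an interval. Existence and the shape of the bipartite equilibria follow in a few paragraphs, for every benefit function.

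The formula also exposes counterexamples to the one-link and two-contributor claims. The latter fails even for the benefit function $s^{0.15}$, which Allmis and Merlino use in a numerical illustration. I therefore prove corrected versions. The one-link claim holds for logarithmic and power benefits. For these benefits, the two-contributor claim holds if each good has only one large producer and, in the power case, links are cheap enough. With logarithmic benefits and a linking cost above $1/2$, the whole proposition holds as originally stated.

The closest work is that of \citet{AM}, and I know of no other proof or earlier correction of their result. I keep their idea of starting the construction of an equilibrium from the two extreme types. The model descends from \citet{BG}, \citet{GG} and \citet{KM}, and the rule that players top up what they receive to their own demand is due to \citet{BK}.

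A second connection is to kernels of directed graphs. On a fixed directed network with one good, \citet{HSXZ} identify specialized equilibria with kernels; see also \citet{PP}. The combinatorial step in my existence proof is a special case of a theorem of \citet{Prisner} on kernels in a class of interval digraphs, extended by \citet{FHJ}. I include a short greedy proof of that step and claim no novelty for it. No result from these papers is used without proof.

Section~\ref{model} sets out the game. Section~\ref{char} states the results and the counterexamples. Section~\ref{disc} compares them with the original argument, and Section~\ref{concl} records what remains open. The appendix contains the proofs.

\section{Model}\label{model}

A finite set $N$ of players have distinct types $t_i\in[0,1]$. Two of them, called $0$ and $1$, have types $0$ and $1$. Player $i$ chooses a bundle $q_i=(x_i,y_i)\ge0$ to produce and a set $N_i\subseteq N\setminus\{i\}$ to link to. Write $i\to j$ for $j\in N_i$. Her payoff is
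\[
t_if\Big(x_i+\sum_{j\in N_i}x_j\Big)+(1-t_i)f\Big(y_i+\sum_{j\in N_i}y_j\Big)-c(x_i+y_i)-k|N_i|,
\]
where $c,k>0$ and a term with zero weight is omitted. The function $f$ is increasing, strictly concave and twice continuously differentiable on $(0,\infty)$, with $f'(0+)>c>f'(\infty)$. Set $f(0)=f(0+)$, which may be $-\infty$. Dividing payoffs by $c$, I take $c=1$ throughout.

Bundles are compared coordinatewise. Let $|q|=x+y$ and $q(S)=\sum_{j\in S}q_j$. Let $\hat x(t)$ maximize $tf(x)-x$ over $x\ge0$. This function is nondecreasing, and strictly increasing where it is positive. Player $i$'s \emph{isolation demand} is
\[
\hat q_i=(\hat x_i,\hat y_i)=\big(\hat x(t_i),\hat x(1-t_i)\big).
\]
Put $d=\hat x(1)>0$, so that $\hat q_1=(d,0)$ and $\hat q_0=(0,d)$.

Benefits are \emph{isoelastic} if $f'(s)=(d/s)^\gamma$ with $0<\gamma\le1$. This covers positive multiples of $s^\alpha$ for $0<\alpha<1$, and the \emph{logarithmic} case $\gamma=1$. Isoelastic demand is $\hat x(t)=d\,t^{1/\gamma}$.

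Equilibrium means Nash equilibrium in pure strategies. It is \emph{strict} if every best reply is unique.

\begin{definition}
A \emph{contributor} is a player who receives a link. An equilibrium is \emph{collaborative} if some contributor links to another, and \emph{independent} otherwise.
\end{definition}

Proposition~1 of \citet{AM} consists of four assertions.
\begin{itemize}
\item[(E)] An equilibrium exists.
\item[(B)] In an independent equilibrium, contributors sponsor no links and the network is bipartite, with isolated players allowed.
\item[(L)] In an independent equilibrium with three or more contributors, nobody sponsors more than one link.
\item[(C)] A collaborative equilibrium is a core--periphery network: it has exactly two contributors, and every other player links to at least one of them.
\end{itemize}

\section{Equilibrium characterization}\label{char}

A unit received through a link saves a unit of production until the player's demand is met. After that it is worth its marginal benefit. Accordingly, define
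\begin{equation}\label{V}
u_t(x)=\int_0^x\min\{1,tf'(s)\}\,ds,\qquad V_i(x,y)=u_{t_i}(x)+u_{1-t_i}(y).
\end{equation}

\begin{lemma}\label{br}
Player $i$'s strategy is a best reply if and only if $N_i$ maximizes $V_i(q(S))-k|S|$ over $S\subseteq N\setminus\{i\}$ and she \emph{tops up}, that is, $q_i=(\hat q_i-q(N_i))^+$.
\end{lemma}

The integrand in \eqref{V} is concave in $t$. As a result, a source becomes more valuable as one's type moves toward the type of that source.

\begin{lemma}\label{between}
Let $0\le q\le\hat q_j$, and let $t_p$ lie strictly between $t_i$ and $t_j$. Then $V_p(q)\ge V_i(q)$, and the inequality is strict unless $q\le\hat q_p$.
\end{lemma}

The first proposition gives (E) and (B) without further assumptions, together with a corrected form of (L).

\begin{proposition}\label{ind}
An independent equilibrium exists. In every independent equilibrium:
\begin{enumerate}[(i)]
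\item Assertion \textup{(B)} holds, and a player can link only to the nearest contributor on either side of her type. In particular, she has at most two links.
\item If benefits are isoelastic, assertion \textup{(L)} holds.
\end{enumerate}
\end{proposition}

For collaborative equilibria I use one condition on demands and one on the equilibrium. The first holds for all isoelastic benefits, because $t^{1/\gamma}\le t$.

\begin{assumption}\label{zeal}
No player demands more in total than an extreme type: $|\hat q_i|\le d$ for all $i$.
\end{assumption}

\begin{definition}
An equilibrium is \emph{concentrated} if at most one player has $x_i\ge k$ and at most one has $y_i\ge k$.
\end{definition}

\begin{proposition}\label{col}
Under Assumption~\ref{zeal}, a concentrated collaborative equilibrium has distinct players $A$ and $B$ with $x_A\ge k$ and $y_B\ge k$. No contributor outside $\{A,B\}$ sponsors a link. Moreover:
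\begin{enumerate}[(i)]
\item If $A\to B$ or $B\to A$, then \textup{(C)} holds, with contributors $A$ and $B$.
\item Otherwise, $A$ or $B$ links to a contributor outside $\{A,B\}$. This case cannot occur if benefits are logarithmic or if $k\le\hat x(1/2)$.
\end{enumerate}
\end{proposition}

Concentration is necessary for (C) among strict equilibria, and sometimes it is automatic.

\begin{corollary}\label{cor}
\begin{enumerate}[(i)]
\item Every strict collaborative equilibrium that satisfies \textup{(C)} is concentrated.
\item If benefits are logarithmic and $k>d/2$, every equilibrium is concentrated. Hence \textup{(E)}, \textup{(B)}, \textup{(L)} and \textup{(C)} all hold.
\end{enumerate}
\end{corollary}

Three examples show why additional hypotheses are needed. In each, the five players are named by their types and all of them top up.

\begin{example}\label{ex1}
Let $f(s)=s^{0.15}/0.15$ and $k=0.52$, with the network
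\[
0\longrightarrow0.03\longrightarrow0.5\longleftarrow0.97\longleftarrow1.
\]
There are three contributors, and two of them are not linked to each other.
\end{example}

\begin{example}\label{ex2}
Let $f(s)=\frac{10}{13}\big(s-\frac1{2s^2}\big)$ and $k=1.29$, with the network
\[
0\longleftarrow0.1\longrightarrow0.5\longleftarrow0.9\longrightarrow1.
\]
There are three contributors, and the other two players have two links each.
\end{example}

\begin{example}\label{ex3}
Let $f(s)=\ln s$ and $k=1/2$, with the directed cycle
\[
1\longrightarrow0.8\longrightarrow0.3\longrightarrow0\longrightarrow0.5\longrightarrow1.
\]
In this order, the players produce $(0.5,0)$, $(0.5,0)$, $(0.3,0.2)$, $(0,0.5)$ and $(0,0.5)$. All five are contributors.
\end{example}

\begin{proposition}\label{false}
All three examples are equilibria, and the first two are strict. Thus \textup{(L)} and \textup{(C)} are false in general.
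\end{proposition}

Example~\ref{ex1} realizes case (ii) of Proposition~\ref{col}. The moderate's mixed bundle is worth a link to a partisan who cares a little about the other good. It is not worth a link to an extremist, who follows the partisan instead. Example~\ref{ex2} shows that the bound of two links in Proposition~\ref{ind}(i) is attained with three contributors. Both examples rest on strict inequalities, so they survive small changes in $k$ and in the interior types.\footnote{They also satisfy $f'''>0$, and they do not depend on the singularity of $f$ at zero. Altering $f$ below the smallest positive isolation demand, while keeping it smooth and strictly concave, changes no $V_i$.} Example~\ref{ex3} relies on indifference. It shows that concentration cannot be dropped from Proposition~\ref{col}, and that Corollary~\ref{cor}(ii) fails at $k=d/2$.

\section{Discussion}\label{disc}

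\noindent\textbf{Existence.} Allmis and Merlino add contributors in decreasing order of total demand. This requires comparing the gain of $i$ from following $j$ with the gain of $j$ from following $i$. The induction here uses only the order of types. It compares different players' values for the same bundle, which Lemma~\ref{between} does for every $f$.

\medskip
\noindent\textbf{Where the original argument fails.} Example~\ref{ex1} contradicts their lemma that two linked contributors are the only contributors. In Step~2, Case~c of its proof, a third contributor lies beyond the one who sponsors no links. That case is argued for player $0$ and extended to other types by analogy, and type $0.03$ is a counterexample to the extension. Example~\ref{ex2} contradicts their lemma that, with more than two contributors, unlinked contributors lie in different components.

\section{Conclusions}\label{concl}

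Existence and the bipartite structure hold for every benefit function, and both have short proofs. The one-link and two-contributor claims need restrictions. I have not classified collaborative equilibria when concentration or Assumption~\ref{zeal} fails. Nor have I examined the results of \citet{AM} on welfare-maximizing equilibria in large societies. The examples do not by themselves refute those results, but steps that invoke (L) or (C) need a separate justification.

\appendix
\section{Proofs}

\begin{proof}[Proof of Lemma~\ref{br}]
Fix the links. A player who gives a good weight $t$ and receives $X$ units of it maximizes $tf(X+x)-x$ uniquely at $x=(\hat x(t)-X)^+$. The maximum has derivative $1$ in $X$ below $\hat x(t)$ and derivative $tf'(X)<1$ above it. It therefore equals $u_t(X)$ plus a constant. Add the two goods and subtract the linking costs.
\end{proof}

Each $u_t$ is concave with $u_t(0)=0$. It has slope $1$ exactly up to $\hat x(t)$, and it is strictly increasing if $t>0$. This gives three facts about players who top up.
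\begin{itemize}
\item[(F1)] $V_i(q)\le|q|$, with equality if and only if $q\le\hat q_i$. Whatever her other links, a link to $j$ adds at most $V_i(q_j)$ to $i$'s value. So in equilibrium $i\to j$ implies $|q_j|\ge V_i(q_j)\ge k$.
\item[(F2)] A new link from $i$ to $j$ adds at least $\min\{x_i,x_j\}$ to $i$'s value, and likewise for $y$.
\item[(F3)] $q_i\le\hat q_i$, and $i$ consumes exactly her demand of each good she produces. A player without links produces $\hat q_i$. Anyone who links to such a player produces at most one good, since demands are monotone in type.
\end{itemize}
Exchanging the goods and replacing $t$ by $1-t$ preserves the model, so only one of any two mirror cases is treated.

\begin{proof}[Proof of Lemma~\ref{between}]
Write $t_p=\theta t_i+(1-\theta)t_j$ with $0<\theta<1$. Concavity of \eqref{V} in the type and (F1) give
\[
V_p(q)\ge\theta V_i(q)+(1-\theta)|q|\ge V_i(q).
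\]
If $V_p(q)=V_i(q)$, both equal $|q|$, and then $q\le\hat q_p$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{ind}]
\textbf{Existence.} For $i\neq j$, say that $i$ \emph{wants} $j$ if $V_i(\hat q_j)>k$. By Lemma~\ref{between}, everyone between them then wants $j$ too. A \emph{kernel} of $R\subseteq N$ is a subset of $R$ in which no member wants another, and such that every other player in $R$ wants some member.

Every $R$ has a kernel, by induction from the empty set. Let $v$ be the lowest type in $R$, and let $W$ consist of $v$ and the players in $R$ who want $v$. Then $W$ is an initial segment of $R$. Take a kernel $K'$ of $R\setminus W$. If $v$ wants some member of $K'$, so does all of $W$, and $K'$ is a kernel of $R$. Otherwise $K'\cup\{v\}$ is one.

Now let $R$ be the set of interior types who want neither $0$ nor $1$. Add $0$ and $1$ to a kernel of $R$ and call the result $K$. For $j\in R$ we have $V_1(\hat q_j)=\hat x_j\le V_j(\hat q_1)\le k$, and also $V_1(\hat q_0)=0$. So player $1$ wants nobody in $K$, nor does player $0$. Hence $K$ is a kernel of $N$.

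Let members of $K$ produce their demands and form no links. Let every other player $p$ choose a best set of links within $K$ and top up. This set is nonempty, so by (F3) she produces at most one good, say $x$. If $x_p>0$, she does not link to player $1$. Adding that link is not profitable, so $x_p\le k$ by (F2). Thus $|q_p|\le k$ for all $p\notin K$, and by (F1) links to such players never raise a payoff. The same is true of links between members of $K$. The profile is therefore an independent equilibrium.

\medskip\noindent\textbf{Part (i).} Every link ends at a contributor, so independence means that no link starts at one. This is (B).

Suppose $p\to j$ and a contributor $m$ lies strictly between them. Since $m$ has no links, $V_m(\hat q_j)\le k\le V_p(\hat q_j)$. Lemma~\ref{between} then forces $\hat q_j\le\hat q_m$. Some coordinate of $\hat q_j$ is positive, say $\hat x_j$. Then $t_j>0$ and, as types are distinct, $\hat x_m>\hat x_j$. Hence $V_j(\hat q_m)>|\hat q_j|\ge k$, and $j$ would link to $m$, a contradiction.

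\medskip\noindent\textbf{Part (ii).} Rescale quantities and payoffs so that $d=1$. Suppose there are at least three contributors and $p$ has two links. By (i), these go to consecutive contributors. One of the two, $m$, therefore has contributors on both sides; call the other one $i$. By symmetry assume $t_m\ge1/2$, and write $\hat q_m=(a,b)$, so $a\ge b>0$. Take a contributor $h$ with $t_h>t_m$, possibly $h=i$. With $\phi(\sigma)=1-(1+\sigma)^{-\gamma}$, I claim that
\begin{equation}\label{chain}
V_p(\hat q_i+\hat q_m)-V_p(\hat q_i)\;<\;a+b-b\int_0^1\phi(\sigma)\,d\sigma\;\le\;V_m(\hat q_h).
\end{equation}
This is a contradiction: the left side is at least $k$ because $p$ keeps her link to $m$, and the right side is at most $k$ because $m$ has no links.

For the right inequality, put $e=b-\hat y_h\in[0,b]$. Total demand $t^{1/\gamma}+(1-t)^{1/\gamma}$ is nondecreasing on $[1/2,1]$, so $\hat x_h\ge a+e$. Since $t_mf'(a+s)=1-\phi(s/a)$ and $\phi$ is increasing,
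\[
V_m(\hat q_h)\ge a+b-\int_0^e\phi(s/a)\,ds\ge a+b-\int_0^b\phi(s/b)\,ds.
\]

For the left inequality, let $(X,Y)=\hat q_i+\sigma\hat q_m$ with $0<\sigma\le1$. Player $p$'s marginal values at this bundle are $\lambda=\min\{1,t_pX^{-\gamma}\}$ and $\mu=\min\{1,(1-t_p)Y^{-\gamma}\}$, so $\lambda X^\gamma+\mu Y^\gamma\le1$. Concavity of $s^\gamma$ gives
\[
\frac{X^\gamma+Y^\gamma}{(1+\sigma)^\gamma}\ge\frac{t_i+\sigma t_m}{1+\sigma}+\frac{1-t_i+\sigma(1-t_m)}{1+\sigma}=1.
\]
So the average of the nonnegative numbers $1-\lambda$ and $1-\mu$, with positive weights proportional to $X^\gamma$ and $Y^\gamma$, is at least $\phi(\sigma)>0$. Their sum therefore exceeds $\phi(\sigma)$. As $a\ge b$, we get $a\lambda+b\mu<a+b-b\phi(\sigma)$. Integrating over $\sigma$ proves \eqref{chain}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{col}]
\textbf{Step 1: the two large producers.} Some link exists, so $k\le d$ by (F1) and Assumption~\ref{zeal}. If player $1$ has no links, she produces $d$; put $A=1$. Otherwise each player she links to produces at least $k$ of $x$. By concentration she has a single link, to a player $A$, and her own production $d-x_A$ is below $k$. In both cases $x_A\ge k$ and $x_A>d-k$, so $x_A>d/2$. Player $0$ yields a player $B$ with the same bounds on $y_B$. Since $|q_A|\le d$, we have $A\ne B$.

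\medskip\noindent\textbf{Step 2: no other contributor sponsors a link.} Suppose the set $H$ of contributors outside $\{A,B\}$ who sponsor links is nonempty. Choose $h\in H$ with $|q_h|$ largest. Since $|q_h|\ge k$ while $x_h,y_h<k$, she produces both goods. Hence she consumes exactly $\hat q_h$, and
\[
|q(N_h)|=|\hat q_h|-|q_h|\le d-k.
\]
So she links to neither $A$ nor $B$. By (F3), everyone she links to sponsors a link. Thus $N_h\subseteq H$. By symmetry assume $\hat x_h\ge\hat y_h$.

If $h$ has two or more links, she spends at least $3k$. By linking only to $A$ and $B$ she could consume at least $\hat q_h$ for less than $3k$, because $\hat y_h\le d/2<y_B$ and $\hat x_h-x_A<k$.

If $h$ has one link, to $j$, the choice of $h$ gives $|q_j|\le|\hat q_h|/2\le\min\{\hat x_h,d/2\}$. Then
\[
V_h(q_A)\ge u_{t_h}(x_A)>u_{t_h}(|q_j|)=|q_j|\ge V_h(q_j),
\]
so she would rather link to $A$. Both cases are impossible, and $H$ is empty.

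\medskip\noindent\textbf{Step 3: part (i).} Say $A\to B$, and suppose that some $p\notin\{A,B\}$ has no links. By concentration, $\hat x_p<k\le x_A$ and $\hat y_p<k\le y_B$. Thus $t_B<t_p<t_A$ and $q_B\not\le\hat q_p$. Lemma~\ref{between} gives $V_p(q_B)>V_A(q_B)\ge k$, so $p$ would link to $B$. Hence everyone outside $\{A,B\}$ sponsors a link, and by Step~2 none of them is a contributor. A collaborative equilibrium has at least two contributors, so (C) follows.

\medskip\noindent\textbf{Step 4: part (ii).} Some contributor sponsors a link, and by Step~2 we may take her to be $A$. So $A\to j$ for some $j\notin\{A,B\}$. By Step~2, $q_j=\hat q_j$, and concentration gives
\[
\hat x(1/2)\le\max\{\hat x_j,\hat y_j\}<k.
\]
Also $\hat x_j\le\hat x_A-x_A\le d-k$, so $|\hat q_j|<d$. With logarithmic benefits, however, $|\hat q_j|=d$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
In both parts, suppose that distinct players $p$ and $r$ have $x_p,x_r\ge k$.

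\medskip\noindent\textbf{Part (i).} By (F2) and strictness, they link to each other. They are then the two contributors and have no other links. So $\hat x_p=x_p+x_r=\hat x_r>0$, which is impossible for distinct types.

\medskip\noindent\textbf{Part (ii).} Rescale so that $d=1$ and $\hat q_i=(t_i,1-t_i)$. Since $t_p,t_r\ge k$ are distinct, $k<1$. Since $2k>1$, neither $p$ nor $r$ links to anyone who produces at least $k$ of $x$. A new link from $p$ to $r$ is worth at least $k$ by (F2). It is worth strictly more if $x_r>k$, or if $y_r>0$ and $t_p<1$. The same holds with the roles reversed, so $x_p=x_r=k$. Neither player has type $1$, because player $1$ produces less than $1$ only if she links to someone producing at least $k$ of $x$. Hence $y_p=y_r=0$. The same argument for $y$ shows:
\begin{itemize}
\item[$(*)$] if two or more players produce at least $k$ of $y$, none of them produces $x$.
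\end{itemize}

Both $p$ and $r$ demand $y$ without producing it, so both have links. Let $j$ be anyone they link to. Then $x_j\le1-k<k\le|q_j|$. If $x_j=0$, then $y_j\ge k$. If $x_j>0$, then $j$ produces both goods and receives $1-|q_j|<k$ in total. In that case she has no links, and again $y_j=1-x_j\ge k$. By $(*)$, either $p$ and $r$ link to the same single player, or neither receives any $x$. In both cases they consume equal amounts of $x$, so $t_p=t_r$, a contradiction. The last claim follows from Propositions~\ref{ind} and~\ref{col}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{false}]
By Lemma~\ref{br}, only the links need checking. By (F1), a link with $V_i(q_j)<k$ belongs to no best reply. Values are computed from
\[
u_t(x)=\begin{cases}x,&x\le\hat x(t),\\ \hat x(t)+t\,[f(x)-f(\hat x(t))],&x>\hat x(t).\end{cases}
\]
Decimals are rounded to four places, and every strict numerical comparison below has a margin above $0.002$. The first two examples are symmetric, so it suffices to check types $t\ge1/2$.

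\medskip\noindent\textbf{Example~\ref{ex1}.} Here $\hat x(t)=t^{20/17}$, which equals $0.0162$, $0.4424$ and $0.9648$ at $t=0.03$, $0.5$ and $0.97$. Topping up gives
\[
q_{0.5}=(0.4424,0.4424),\qquad q_{0.97}=(0.5224,0),\qquad q_1=(0.4776,0),
\]
and the mirror bundles for types $0.03$ and $0$. Players $0$ and $1$ produce less than $k=0.52$, so no best reply links to them. From $f(\hat x(0.03))=3.5906$, $f(\hat x(0.5))=5.8991$ and $f(x_{0.97})=6.0479$, the remaining values $V_i(q_j)$ are
\[
\begin{array}{l|ccc}
 & j=0.03 & j=0.5 & j=0.97\\ \hline
i=0.5 & 0.5168 & - & 0.5168\\
i=0.97 & 0.0899 & \mathbf{0.5278} & -\\
i=1 & 0 & 0.4424 & \mathbf{0.5224}
\end{array}
\]
The bold entries exceed $k$ and all others are below it. So the stated links are the unique best replies.

\medskip\noindent\textbf{Example~\ref{ex2}.} Here $f'(s)=\frac{10}{13}(1+s^{-3})$ decreases from $\infty$ to $10/13<1$, so $f$ is admissible, and $\hat x(t)=(1.3/t-1)^{-1/3}$. The relevant numbers are
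\[
\begin{array}{c|ccccc}
 & \hat x(0.1)&\hat x(0.5)&\hat x(0.9)&\hat x(1)&\hat x(0.5)+\hat x(1)\\ \hline
s&0.4368&0.8550&1.3104&1.4938&2.3488\\
f(s)&-1.6800&0.1315&0.7840&0.9767&1.7370
\end{array}
\]
Types $0$, $0.5$ and $1$ produce their demands, and the other two produce nothing. The contributors strictly prefer to have no links, because
\[
V_{0.5}(q_0)=V_{0.5}(q_1)=1.2776,\qquad V_1(q_{0.5})=0.8550,\qquad V_1(q_0)=0
\]
are all below $k=1.29$. Type $0.9$ values $q_0$ at $0.7025<k$. She values $q_{0.5}$, $q_1$ and $q_{0.5}+q_1$ at $1.4729$, $1.4838$ and $2.7861$. Net of linking costs these give $0.1829$, $0.1938$ and $0.2061$, so her unique best reply uses both links.

\medskip\noindent\textbf{Example~\ref{ex3}.} Each player's bundle and the bundle she receives add up to $(t_i,1-t_i)=\hat q_i$. Every $|q_j|$ equals $k$, so by (F1) no set of links has positive net value. Each stated link has net value zero and is therefore optimal.
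\end{proof}

\begin{thebibliography}{9}
\bibitem[Allmis and Merlino(2026)]{AM} Allmis, P. and L.~P. Merlino (2026). A model of polarization on social media. arXiv:2312.00457, version dated February 15, 2026. First posted in December 2023 as ``Homophily and specialization in networks.''
\bibitem[Bala and Goyal(2000)]{BG} Bala, V. and S. Goyal (2000). A noncooperative model of network formation. \emph{Econometrica} 68, 1181--1229.
\bibitem[Bramoull\'e and Kranton(2007)]{BK} Bramoull\'e, Y. and R. Kranton (2007). Public goods in networks. \emph{Journal of Economic Theory} 135, 478--494.
\bibitem[Francis et~al.(2022)]{FHJ} Francis, M.~C., P. Hell and D. Jacob (2022). On the kernel and related problems in interval digraphs. \emph{Algorithmica}, doi:10.1007/s00453-022-01010-1.
\bibitem[Galeotti and Goyal(2010)]{GG} Galeotti, A. and S. Goyal (2010). The law of the few. \emph{American Economic Review} 100, 1468--1492.
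\bibitem[Huang et~al.(2025)]{HSXZ} Huang, J., Y. Sun, F. Xu and W. Zhao (2025). Public goods provision in directed networks: A kernel approach. arXiv:2512.23193.
\bibitem[Kinateder and Merlino(2017)]{KM} Kinateder, M. and L.~P. Merlino (2017). Public goods in endogenous networks. \emph{American Economic Journal: Microeconomics} 9(3), 187--212.
\bibitem[Papadimitriou and Peng(2023)]{PP} Papadimitriou, C. and B. Peng (2023). Public goods games in directed networks. \emph{Games and Economic Behavior} 139, 161--179.
\bibitem[Prisner(1994)]{Prisner} Prisner, E. (1994). Algorithms for interval catch digraphs. \emph{Discrete Applied Mathematics} 51, 147--157.
\end{thebibliography}

\end{document}
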